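# Ergodic approximation for the hard-sphere Boltzmann equation: convergence without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant distribution of a law-dependent dynamics can be sought along one trajectory, by replacing the unknown law with the occupation measure of the past. For Boltzmann-type equations, the available convergence theorem needs a confining drift that dominates the collisions. We prove convergence for the isotropic Boltzmann equation for hard spheres, in every dimension $d\ge2$, with no drift and no smallness condition. A single particle that collides with its own past thermalizes: its occupation measure converges almost surely to a Maxwellian with a random positive temperature. For a finite network of gas cells in contact with reservoirs, with arbitrary temperatures and couplings, there is exactly one isotropic steady state, and one particle per cell computes it. With suitable polynomial weights, the error has the Monte Carlo order $t^{-1/2}$.

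## 1. Introduction

The two classical families of law-dependent dynamics are McKean–Vlasov equations and Boltzmann equations. Their invariant distributions are usually computed with large particle systems. An alternative, advocated in [ABRS], is to simulate one particle and let it interact with its own occupation measure.

For diffusions, this method is now well studied. Self-interacting diffusions on compact manifolds were analysed in [BLR, BR]. Convergence to the McKean–Vlasov invariant measure was proved under dissipativity and weak interaction in [DJL, CD, CP], and convex gradient interactions were treated in [DRSW]. Recently, Alfonsi, Bally, Caramellino and Kohatsu-Higa [ABCK] gave an abstract framework that allows jumps. It assumes that the dynamics contracts in the state more strongly than it depends on the law. In their Boltzmann-type example, the jump intensity does not depend on the state, and the contraction comes from an added confining drift.

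The Boltzmann equation for hard spheres lies outside these results. It has no drift, its collision rate is unbounded and depends on both velocities, and an isolated gas has a continuum of equilibria. Yet hard spheres are an old application of the idea. In the test-particle method of Haviland and Lavin [HL], collision partners are drawn from the recorded history of a test particle. We know of no convergence proof for such a scheme with the hard-sphere kernel; see [CPW] for a many-particle approach to stationary solutions.

There is a structural obstacle. The occupation measure does not follow the Boltzmann flow. In logarithmic time it formally solves $\dot\mu=\Pi(\mu)-\mu$, where $\Pi(\mu)$ is the invariant law of a test particle in the frozen background $\mu$. Conservation of energy and the H-theorem do not carry over to this equation. It is not even clear that the particle neither freezes nor heats up indefinitely.

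The goal of this paper is to prove global almost sure convergence for isotropic hard spheres, with a rate (Theorem 2.3). We treat the isolated gas, and also networks of cells driven by thermal reservoirs, whose steady states are not explicit. The networks are the kinetic version of the heat conduction models of Gaspard and Gilbert [GG1, GG2]. The proof also gives existence and uniqueness of the isotropic steady state for all couplings (Theorem 2.2). For comparison, Carlen, Lebowitz and Mouhot [CLM] proved uniqueness for a homogeneous gas of Maxwell molecules with several reservoirs. Evans and Pilakoutas [EP] treat hard spheres on the torus, without isotropy, when self-collisions are weak compared with the reservoir.

The proof replaces global contraction by order. An elementary computation shows that the energy exchange satisfies the comparison criterion for jump processes of [Ma]. Cooperativity has been used for finite-dimensional stochastic approximation in [Be]. Here we combine it with the half-relaxed limits of Barles and Perthame [BP]. The upper and lower limits of the occupation measure are a subsolution and a supersolution of the stationary equation, and the energy balance forces them to be solutions.

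Bounds and rates come from a local estimate in a weighted $L^1$ norm of distribution functions. This estimate uses the link between order and $L^1$ contraction of [CT], a moment inequality of Povzner type [Po], and a norm chosen as in [HM]. It applies directly to empirical measures, so no regularization is needed. The proofs below rely only on standard martingale theory.

Section 2 states the results. Section 3 studies stationary measures. Section 4 contains the estimates on time averages, and Section 5 proves the main theorem. Section 6 gives examples, the cost of the method and the limits of our results.

## 2. Assumptions and main results

### 2.1. Preliminaries and definitions

Fix $d\ge2$ and set $\gamma=(d-1)/2$. A hard sphere with velocity $v$ meets a partner $v_*$ along a unit vector $\omega$ at a rate proportional to $|\langle v-v_*,\omega\rangle|$. It leaves with velocity $v-\langle v-v_*,\omega\rangle\omega$.

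Let $x=|v|^2/2$ and $y=|v_*|^2/2$, and suppose that the direction of $v_*$ is uniform. The fractions of the two energies carried along a uniform $\omega$ are independent $\mathrm{Beta}(\frac12,\gamma)$ variables $\alpha,\beta$. The collision exchanges $\alpha x$ and $\beta y$. We average over the sign of $\langle v_*,\omega\rangle$, using $|a-b|+|a+b|=2(|a|\vee|b|)$. In suitable time units, the energy then has the generator

$$
L_y\varphi(x)=\frac1{\mathbb E\sqrt\alpha}\,\mathbb E\Big[\sqrt{\alpha x\vee\beta y}\,\big(\varphi(x-\alpha x+\beta y)-\varphi(x)\big)\Big].\tag{2.1}
$$

Its total jump rate $\nu(x,y)$ is at most $\sqrt x+\sqrt y$. The Maxwellian of temperature $T$ corresponds to the Gamma law $M_T$ with shape $d/2$ and scale $T$.

All measures are on $\mathbb R_+$. A measure written in place of a variable means integration in that variable; for instance, $L_S=\int L_y\,S(dy)$. We write $\bar\mu(x)=\mu((x,\infty))$ and $m_q(\mu)=\int x^q\mu(dx)$. The set of probability measures with $m_q<\infty$ is $\mathcal P_q$.

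For measures of equal mass, $\mu\preceq\mu'$ means $\bar\mu\le\bar\mu'$. The measures $\mu\vee\mu'$ and $\mu\wedge\mu'$ have tails $\bar\mu\vee\bar\mu'$ and $\bar\mu\wedge\bar\mu'$. These notions apply componentwise to families indexed by a finite set $I$. For such families we set

$$
\|u\|=\sum_{i}\int_0^\infty(1+x^{3/2})|u^i(x)|\,dx,\qquad \|e\|_0=\sum_i\int_0^\infty(1+z)|e^i(z)|\,dz,
$$

and $\mathcal W(\mu,\mu')=\|\bar\mu-\bar\mu'\|$. This distance dominates the $1$-Wasserstein distance and controls moments up to order $5/2$.

**Assumption 2.1.** The cells $i\in I$ are coupled by a nonzero symmetric matrix $\chi_{ik}\ge0$ whose graph is connected. Each cell has a reservoir $R^i$, which is a finite linear combination of Maxwellians with nonnegative coefficients. One of the following holds.

- *Open case:* $R^i\ne0$ for at least one $i$.
- *Isolated case:* there is one cell, $\chi_{11}=1$ and $R^1=0$.

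We put $\chi_i=\sum_k\chi_{ik}>0$ and $(\chi u)^i=\sum_k\chi_{ik}u^k$. The letters $c,C$ denote positive constants that may change from line to line.

### 2.2. Stationary measures

The background seen by cell $i$ is $S^i(\mu)=(\chi\mu)^i+R^i$. The Boltzmann system is

$$
\frac d{dt}\int\varphi\,d\mu^i_t=\int L_{S^i(\mu_t)}\varphi\,d\mu^i_t,\qquad i\in I,\quad\varphi\in C_c^1(\mathbb R_+).\tag{2.2}
$$

In the isolated case, this is exactly the homogeneous Boltzmann equation for hard spheres, restricted to isotropic laws. We call $g\in\mathcal P_{3/2}^I$ *stationary* if it is a constant solution of (2.2).

**Theorem 2.2.** Let Assumption 2.1 hold.

**A.** In the open case there is exactly one stationary measure $\mu_*$. Its components are stochastically dominated by a Maxwellian.

**B.** In the isolated case the stationary measures are $\delta_0$ and the $M_T$, $T>0$.

Part B is classical. We include a short proof.

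### 2.3. The ergodic measure as an approximation of the stationary measure

Fix $\lambda>0$, a starting time $t_0>0$, and deterministic data $Y_{t_0}\in\mathbb R_+^I$ and $\rho_{t_0}\in\mathcal P_6^I$. At time $t$, the energy $Y^i_t$ jumps according to the generator $L_{S^i(\rho_t)}$, where

$$
\rho^i_t=\Big(\frac{t_0}t\Big)^\lambda\rho^i_{t_0}+\frac1{t^\lambda}\int_{t_0}^t\lambda s^{\lambda-1}\delta_{Y^i_s}\,ds.\tag{2.3}
$$

Thus a collision partner is either a reservoir particle or a past state with a fresh uniform direction. For $\lambda=1$, this is the continuous-time form of the scheme of [ABCK]. No time step is needed, because the process can be simulated exactly (Section 6). Weighted occupation measures were used in [DJL].

**Theorem 2.3.** Let Assumption 2.1 hold, and let $\lambda>0$, $t_0\ge1$ and $Y_{t_0}\in(0,\infty)^I$.

**A.** Almost surely, $\rho_t$ converges in $\mathcal W$ to a limit $\rho_\infty$. In the open case, $\rho_\infty=\mu_*$. In the isolated case, $\rho_\infty=M_{T_\infty}$, where $0<T_\infty<\infty$ almost surely and $T_\infty$ is not almost surely constant.

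**B.** There is $\kappa>0$, depending only on $d$, $\chi$ and $R$, such that for every $\zeta<\min(\kappa\lambda,\frac12)$,

$$
t^\zeta\,\mathcal W(\rho_t,\rho_\infty)\longrightarrow0\quad\text{almost surely.}
$$

If $\kappa\lambda>\frac12$, the family $\big(\sqrt t\,\mathcal W(\rho_t,\rho_\infty)\big)_{t\ge t_0}$ is tight.

## 3. Proof of Theorem 2.2 (stationary measures)

### 3.1. The flux through an energy level

For $z>0$, define $j(z;x,y)=L_y\mathbf 1_{(z,\infty)}(x)$. If $x\le z$, this is the rate of jumping above $z$. If $x>z$, it is minus the rate of jumping below $z$.

**Lemma 3.1.** We have

$$
j(z;x,y)=\begin{cases}\sqrt y\;\mathbb E\Big[\Big(1-\dfrac{z-(1-\alpha)x}{y}\Big)_+^{\gamma}\Big],&x\le z,\\[3mm]-x^{\frac12-\gamma}\,\mathbb E\big[(z-\beta y)_+^\gamma\big],&x>z,\end{cases}\tag{3.1}
$$

where the first line is $0$ for $y=0$. Consequently:

1. $j$ is nondecreasing and locally absolutely continuous in $y$.
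2. The same holds in $x$ on $[0,z]$ and on $(z,\infty)$. At $x=z$, the function jumps by $-\nu(z,y)$.
3. $|j|\le\sqrt y+\sqrt z$.
4. $\partial_xj>0$ if $x<z<y$, and $\partial_yj>0$ if $x>z$.

*Proof.* The density of $\alpha$ is proportional to $a^{-1/2}(1-a)^{\gamma-1}$. Hence, for $a\ge0$,

$$\mathbb E[\sqrt\alpha\,;\alpha>a]=(1-a)_+^\gamma\,\mathbb E\sqrt\alpha.$$

If $x\le z$, a crossing means $\beta y>z-(1-\alpha)x$. This implies $\beta y>\alpha x$, so the weight in (2.1) is $\sqrt{\beta y}$. Integrating in $\beta$ gives the first line.

If $x>z$, a crossing means $(1-\alpha)x\le z-\beta y$, and the weight is $\sqrt{\alpha x}$. Integrating in $\alpha$ gives the second line.

The size of the jump at $x=z$ is the sum of the upward and downward rates from $z$. The other assertions follow from (3.1) and $\gamma\ge\frac12$. $\square$

Below, $\partial_xj\ge0$ always denotes the absolutely continuous part of the derivative. Define

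$$
\mathcal A_Su(z)=\int\partial_xj(z;x,S)\,u(x)\,dx-\nu(z,S)u(z),\qquad \mathcal B_fu(z)=\int\partial_yj(z;f,y)\,u(y)\,dy.
$$

Let $f,f'$ be probability measures, and let $S,S'$ have equal mass and finite first moments. Lemma 3.1 and Fubini's theorem give

$$
j(\cdot\,;f,S)-j(\cdot\,;f',S)=\mathcal A_S(\bar f-\bar f'),\qquad j(\cdot\,;f,S)-j(\cdot\,;f,S')=\mathcal B_f(\bar S-\bar S').\tag{3.2}
$$

For $\Phi\in C^1$ we have $L_y\Phi(x)=\int\Phi'(z)j(z;x,y)\,dz$. Therefore, almost everywhere,

$$
\nu(x,y)\Phi'(x)-\int\Phi'\,\partial_xj\,dz=-\partial_xL_y\Phi(x),\qquad\int\Phi'\,\partial_yj\,dz=\partial_yL_y\Phi(x).\tag{3.3}
$$

For an integer $p\ge1$, let $G_p(x,y)$ be $L_y\Phi(x)$ for $\Phi(x)=x^p$. The rate of energy loss is $\Psi=-G_1$, and we put $w=\partial_x\Psi$. The next lemma is proved in Appendix A.

**Lemma 3.2.** The function $\Psi$ is antisymmetric, and

$$c(\sqrt x+\sqrt y)\le w(x,y)\le C(\sqrt x+\sqrt y).$$

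Each $G_p$ is $C^1$ on $\mathbb R_+^2$ and homogeneous of degree $q=p+\frac12$, and $G_p\le-cx^q+Cy^q$. For $p\ge2$ there are $a_p>b_p>0$ such that, for every $\varepsilon>0$,

$$
G_p(x,y)\le-(a_p-\varepsilon)x^q+(b_p+\varepsilon)y^q+C_\varepsilon(xy)^{q/2}.\tag{3.4}
$$

Finally, there are $a'>b'>0$ such that

$$
-\partial_xG_2\ge a'x^{3/2}-Cy^{3/2},\qquad\partial_yG_2\le b'y^{3/2}+Cx^{3/2}.\tag{3.5}
$$

### 3.2. Subsolutions and supersolutions

A family $g\in\mathcal P^I_{3/2}$ is stationary if and only if $j(z;g^i,S^i(g))=0$ for all $i$ and almost all $z$. We call it a *subsolution* if these fluxes are nonnegative, and a *supersolution* if they are nonpositive.

**Lemma 3.3.**

1. In the open case, let $g^+$ be a subsolution and $g^-\preceq g^+$ a supersolution. Then $g^+=g^-$, and this measure is stationary.
2. In the isolated case, every subsolution is stationary.
3. If $g$ and $g'$ are stationary, then $g\vee g'$ is a subsolution.

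*Proof.* We have $\int j(z;f,S)\,dz=-\Psi(f,S)$. Since $\chi$ is symmetric and $\Psi$ is antisymmetric,

$$
\sum_i\int j(z;g^i,S^i(g))\,dz=-\sum_i\Psi(g^i,R^i).
$$

This proves 2. In the setting of 1, it gives

$$\sum_i\Psi(g^{+,i},R^i)\le0\le\sum_i\Psi(g^{-,i},R^i).$$

The function $\Psi$ is strictly increasing in its first variable. So $g^{+,i}=g^{-,i}$ whenever $R^i\neq0$, and both sums vanish. Hence $g^+$ and $g^-$ are stationary.

Suppose now that $g^{+,i}=g^{-,i}$ for some $i$. Then $\Psi(g^{+,i},S^i(g^+))=0=\Psi(g^{+,i},S^i(g^-))$. Since $\Psi$ is strictly decreasing in its second variable, $g^{+,k}=g^{-,k}$ whenever $\chi_{ik}>0$. Connectedness completes the proof of 1.

For 3, let $\hat g=g\vee g'$. Consider a level $z$ at which, say, $\bar g^i(z)\ge\bar g'^i(z)$. The diagonal term of $\mathcal A$ in (3.2) vanishes at $z$. Thus

$$
j(z;\hat g^i,S^i(\hat g))\ge j(z;g^i,S^i(\hat g))\ge j(z;g^i,S^i(g)),\tag{3.6}
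$$

and the last term is zero for almost every $z$. $\square$

*Proof of Theorem 2.2.* **A.** If $g,g'$ are stationary, Lemma 3.3 gives $g=g\vee g'=g'$. Existence and domination are obtained in Section 5, Step 3, without using them beforehand.

**B.** Clearly $\delta_0$ is stationary. Let $X,X'$ be independent with law $M_T$. Then $\alpha X$, $(1-\alpha)X$ and $\beta X'$ are independent, and $\alpha X$ has the same law as $\beta X'$. The weight in (2.1) is symmetric in these two variables, so $M_T$ is stationary.

Conversely, let $g\neq\delta_0$ be stationary, and let $M$ be the Maxwellian with the same mean. By Lemma 3.3, $\hat g=g\vee M$ is stationary. The set $\{\bar g\le\bar M\}$ has positive measure. For almost every $z$ in this set, the argument for (3.6) gives

$$
0\ge j(z;M,\hat g)=\int\partial_yj(z;M,y)\,(\bar g-\bar M)_+(y)\,dy.
$$

The kernel is positive, so $g\preceq M$. As the means are equal, $g=M$. $\square$

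## 4. Time averages and local stability

### 4.1. Construction and comparison

**Lemma 4.1.** The process is defined for all $t\ge t_0$, and $(t,Y_t,\rho_t)$ is Markov. All processes with the same $\chi$, $\lambda$ and $t_0$ can be built on one probability space with the following property. If $Y_{t_0}\le\hat Y_{t_0}$, $\rho_{t_0}\preceq\hat\rho_{t_0}$ and $R\preceq\hat R$, then $Y_t\le\hat Y_t$ and $\rho_t\preceq\hat\rho_t$ for all $t$.

*Proof.* For each cell take two independent Poisson measures $N^{i,\pm}$ on $(0,\infty)^2$ with Lebesgue intensity. Write $x=Y^i_{t-}$ and $S=S^i(\rho_t)$.

- At an atom $(t,u)$ of $N^{i,+}$, move to $\sup\big(\{x\}\cup\{z>x:\ j(z;x,S)>u\}\big)$.
- At an atom $(t,u)$ of $N^{i,-}$, move to $\inf\big(\{x\}\cup\{0<z<x:\ -j(z;x,S)>u\}\big)$.

Every level $z$ is then crossed at rate $|j(z;x,S)|$, so the generator is $L_S$.

By Lemma 3.2, for small $\varepsilon$ the drift of $V=\sum_i\big(Y^i+\varepsilon m_{3/2}(\rho^i)\big)$ is at most $C(1+V)$. The total jump rate is bounded on the sublevel sets of $V$. Hence there is no explosion.

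Suppose that $x\le\hat x$ and $S\preceq\hat S$. If an upward atom takes $x$ above a level $z>\hat x$, then $u<j(z;x,S)\le j(z;\hat x,\hat S)$. So it also takes $\hat x$ above $z$. Downward atoms are treated symmetrically. Jumps therefore preserve the order, and so does (2.3). $\square$

We shall use two further facts. Positive energies stay positive, by (2.1). Also, the change of variables $x\to x/T$, $t\to t\sqrt T$ gives a process of the same kind, with reservoir temperatures divided by $T$. We call this *rescaling by $T$*.

### 4.2. Averages of the flux

For $h\in(0,1)$ put $t_n=t_0e^{nh/\lambda}$. For $\sigma\le\infty$ define

$$
E^i_n(t,z)=\int_{t_n}^tj(z;Y^i_s,S^i(\rho_s))\,\frac{\lambda\,ds}s,\qquad
\eta_n(\sigma)=\sum_i\int_0^\infty(1+z)\sup_{t_n\le t\le t_{n+1}\wedge\sigma}|E^i_n(t,z)|\,dz,
$$

with $\eta_n(\sigma)=0$ if $\sigma\le t_n$. Let

$$
\tau_K=\inf\{t\ge t_0:\max_im_1(\rho^i_t)\ge K\},\qquad\Gamma_0=1+\sum_i\big((Y^i_{t_0})^5+m_6(\rho^i_{t_0})\big).
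$$

**Lemma 4.2.** If $t_0\ge1$, then $\mathbb E\,\eta_n(\tau_K)\le C\,\Gamma_0^{1/2}\,t_n^{-1/2}$. The constant depends only on $d,\chi,R,\lambda,h,K$.

*Proof.* **Step 1: moments.** Write $\tau=\tau_K$ and $q=11/2$. Before $\tau$, the Cauchy–Schwarz and Markov inequalities give, for every $L>0$,

$$m_{q/2}(\rho^k)\le L^{q/2}+\big(Km_q(\rho^k)/L\big)^{1/2}.$$

So Young's inequality absorbs the last term of (3.4). With $a=(a_5+b_5)/2$ and some $\varepsilon>0$, we obtain

$$
G_5(x,S^i(\rho_t))\le-(a+\varepsilon)\chi_ix^q+(a-\varepsilon)\sum_k\chi_{ik}m_q(\rho^k_t)+C,\qquad t<\tau.
$$

Set

$$Z_t=\sum_i\Big[\frac\lambda t(Y^i_t)^5+a\chi_i\,m_q(\rho^i_t)\Big].$$

We have $\dot\rho^i_t=\frac\lambda t(\delta_{Y^i_t}-\rho^i_t)$, and $\chi$ is symmetric. Hence the drift of $Z$ before $\tau$ is at most

$$
\frac\lambda t\Big[C-\varepsilon\sum_i\chi_i\big((Y^i_t)^q+m_q(\rho^i_t)\big)\Big]\le\frac{C-cZ_t}t.
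$$

Thus $t^c(Z_t-C/c)$, stopped at $\tau$, is a local supermartingale. It is bounded below on bounded intervals, so it is a supermartingale. It follows that

$$\mathbb E[Z_{t\wedge\tau};\tau>t_n]\le C\Gamma_0\qquad\text{for }t\in[t_n,t_{n+1}].$$

For such $t$, (2.3) gives $\int_{t_n}^t(Y^i_s)^q\,ds\le Ct_n\,m_q(\rho^i_t)$. Therefore, for all $i,k$,

$$
\mathbb E\Big[(Y^i_{t_n})^5+\int_{t_n}^{t_{n+1}\wedge\tau}\big(1+(Y^i_s)^q+m_q(\rho^k_s)\big)ds\,;\ \tau>t_n\Big]\le C\Gamma_0t_n.\tag{4.1}
$$

**Step 2: crossings.** Fix $i$ and $z$. We have

$$|j(z;x,y)|\le\nu(x,y)\mathbf 1_{x+y>z}\le C(1+z)^{-5}(1+x^q+y^q).$$

By (4.1), the expected number of crossings of $z$ during $[t_n,t_{n+1}\wedge\tau]$ is at most $\Lambda=C\Gamma_0t_n(1+z)^{-5}$. This number is also the expected quadratic variation, on that interval, of the martingale

$$\mathcal M_t=\mathbf 1_{Y^i_t>z}-\int_{t_0}^tj(z;Y^i_s,S^i(\rho_s))\,ds.$$

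Moreover, the probability that $\tau>t_n$ and $Y^i$ exceeds $z$ during that interval is at most $1\wedge C\Lambda\le C\sqrt\Lambda$. Integration by parts gives

$$
E^i_n(t,z)=\Big[\frac\lambda s\mathbf 1_{Y^i_s>z}\Big]_{t_n}^t+\int_{t_n}^t\frac\lambda{s^2}\mathbf 1_{Y^i_s>z}\,ds-\int_{t_n}^t\frac\lambda s\,d\mathcal M_s.
$$

By Doob's inequality, the expected supremum of $|E_n^i(\cdot,z)|$ is at most $C\sqrt\Lambda/t_n$. We conclude because $(1+z)^{1-5/2}$ is integrable. $\square$

### 4.3. A local contraction estimate

For the rest of Section 4, $g$ is a *reference state*. In the open case, this means a stationary measure in $\mathcal P_6^I$. In the isolated case it means $g=M_1$, and we then put

$$w_1=w(\cdot,M_1),\qquad\ell(u)=\int w_1u\,dx.$$

**Lemma 4.3.** There are a norm $\|\cdot\|_*$ equivalent to $\|\cdot\|$ and constants $\theta<1$, $\varepsilon_0>0$, $C$ with the following property. Suppose that $\mathcal W(\mu,g)\le\varepsilon_0$, that $\|H\|+\|u\|<\infty$, and that

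$$
-\mathcal A_{S^i(\mu)}H^i=\mathcal B_{g^i}(\chi u)^i+e^i,\qquad i\in I.\tag{4.2}
$$

In the isolated case, suppose also that $\ell(u)=0$. Then

$$\|H\|_*\le\theta\|u\|_*+C\|e\|_0.$$

*Proof.* **Step 1: reduction.** Let $\Phi_i(x)=\xi_ix+\varepsilon x^2$, with positive $\xi_i,\varepsilon$ to be chosen. Set $A^\mu_i=-\partial_xL_{S^i(\mu)}\Phi_i$. Since $\partial_xj\ge0$,

$$\nu(z,S)|H^i(z)|\le\int\partial_xj(z;x,S)|H^i(x)|\,dx+|\mathcal A_SH^i(z)|.$$

Multiply by $\Phi_i'(z)$, integrate and use (3.3). This gives

$$
\int A^\mu_i|H^i|\,dx\le\int\Phi_i'\,|\mathcal A_{S^i(\mu)}H^i|\,dz.\tag{4.3}
$$

By Lemma 3.2, the functions $y\mapsto\partial_xL_y\Phi_i(x)/(1+x^{3/2})$, indexed by $x\ge0$, are bounded by $C(1+y^{3/2})$. By homogeneity, they are equicontinuous on compact sets. Hence

$$
\sup_x\frac{|A^\mu_i(x)-A^g_i(x)|}{1+x^{3/2}}\longrightarrow0\quad\text{as }\mathcal W(\mu,g)\to0.\tag{4.4}
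$$

The same holds for $w(\cdot,\mu^i)-w(\cdot,g^i)$.

It now suffices to find functions $B_i\ge0$ such that

$$
\sum_i\int\Phi_i'\,|\mathcal B_{g^i}(\chi u)^i|\,dz\le\sum_i\int B_i|u^i|\,dx,\qquad A^g_i-B_i\ge c(1+x^{3/2}).\tag{4.5}
$$

Indeed, $A_i^g\le C(1+x^{3/2})$, so (4.3)–(4.5) prove the lemma with $\|u\|_*=\sum_i\int A^g_i|u^i|\,dx$.

**Step 2: the open case.** No component of $g$ equals $\delta_0$. If $g^i=\delta_0$, then $\Psi(\delta_0,S^i(g))=0$ forces $R^i=0$ and $g^k=\delta_0$ for all neighbours $k$. By connectedness, all reservoirs would vanish. So $w(x,g^k)$ is comparable to $1+\sqrt x$ for all $k$, and so is $w(x,R^i)$ when $R^i\ne0$.

By (3.3), the first inequality in (4.5) holds with

$$B_i(y)=\sum_k\chi_{ik}\big(\xi_kw(y,g^k)+\varepsilon\,\partial_yG_2(g^k,y)\big).$$

By (3.5),

$$
A^g_i-B_i\ge\xi_iw(x,R^i)+\sum_k\chi_{ik}(\xi_i-\xi_k)w(x,g^k)+\varepsilon\big(\chi_i(a'-b')x^{3/2}-C\big).
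$$

Let $n_i$ be the graph distance from $i$ to the cells with a reservoir, and take $\xi_i=1-s^{1+n_i}$. Then $\xi_i-\xi_k\ge-s^{1+n_i}$ for all $k$. If $n_i\ge1$, some neighbour $k$ has $\xi_i-\xi_k=s^{n_i}-s^{1+n_i}$. If $n_i=0$, the reservoir term is present.

For small $s>0$, the first two terms therefore add up to at least $c(1+\sqrt x)$. A small $\varepsilon$ then gives (4.5).

**Step 3: the isolated case.** Take $\xi=1$. For $x>z$,

$$\partial_yj=\gamma x^{\frac12-\gamma}\,\mathbb E\big[\beta(z-\beta y)^{\gamma-1};\beta y<z\big].$$

So for each $L$ there is $r_L\in(0,1)$ such that $\partial_yj(z;M_1,y)\ge r_Lw_1(y)$ for $z\in[1,2]$ and $y\le L$.

Subtract this lower bound from the kernel. Use $\int\partial_yj(z;M_1,y)\,dz=w_1(y)$ and $\int_0^Lw_1u=-\int_L^\infty w_1u$. We obtain

$$
\int|\mathcal B_{M_1}u|\,dz\le\int w_1\big(1-r_L\mathbf 1_{y\le L}+r_L\mathbf 1_{y>L}\big)|u|\,dy.
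$$

Let $B$ be the weight on the right plus $\varepsilon\,\partial_yG_2(M_1,\cdot)$. The first inequality in (4.5) holds, and (3.5) gives

$$
A^g-B\ge r_Lw_1\big(\mathbf 1_{x\le L}-\mathbf 1_{x>L}\big)+\varepsilon\big((a'-b')x^{3/2}-C_0\big).
$$

Choose $C_1$ with $C_1w_1\ge C_0+1$. Then choose $L\geq1$ such that $\frac12(a'-b')x^{3/2}\ge C_0+C_1w_1(x)$ for $x>L$. With $\varepsilon=r_L/C_1$, we get (4.5). $\square$

### 4.4. Local stability

The next result is pathwise. It uses only (2.3).

**Proposition 4.4.** There are $h,\kappa,\varepsilon_1\in(0,1)$ and $C$, depending only on $d,\chi,R,g$, with the following property. Let $t'\in[t_N,t_{N+1})$ and $\sigma\in(t',\infty]$. Suppose that

$$
\varepsilon:=\mathcal W(\rho_{t'},g)+\sum_{n\ge N}\eta_n(\sigma)\le\varepsilon_1.
$$

Then $\mathcal W(\rho_t,g)\le\frac12$ for all finite $t\in[t',\sigma]$.

If $\sigma=\infty$, then $\rho_t$ converges to a limit $g_\infty$. It equals $g$ in the open case, and $M_T$ with $|T-1|\le\frac12$ in the isolated case. Moreover, for $n>N$,

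$$
\sup_{t_n\le t\le t_{n+1}}\mathcal W(\rho_t,g_\infty)\le C\Big(e^{-\kappa h(n-N)}+\sum_{n'\ge N}e^{-\kappa h(n-n')_+}\eta_{n'}(\infty)\Big).\tag{4.6}
$$

*Proof.* Write $\eta_n=\eta_n(\sigma)$. In Steps 1 and 2 we consider one window, on which $\mathcal W(\rho_{t_n},g)\le\varepsilon_0$ and $\eta_n\le\varepsilon_0h$. We take $\varepsilon_0$ and $h$ small, and the constants in these steps do not depend on them.

In the open case put $g_n=g$. In the isolated case put $g_n=M_{T_n}$, where $T_n$ solves $\ell(\bar\rho_{t_n}-\bar M_{T_n})=0$. The map $T\mapsto\ell(\bar M_T)$ is smooth with positive derivative. So $T_n$ is well defined, and $|T_n-1|\le C\,\mathcal W(\rho_{t_n},g)$. In both cases let

$$u=\bar\rho_{t_n}-\bar g_n,\qquad D_n=\|u\|_*\le C\varepsilon_0.$$

**Step 1: the occupation measure of the window.** Use the time $r=\lambda\log(t/t_n)\in[0,h]$, up to $\sigma$. Put

$$
u_r=\bar\rho_r-\bar g_n,\qquad H^i_r(x)=\int_0^r\big(\mathbf 1_{Y^i_s>x}-\bar g^i_n(x)\big)ds,\qquad\Delta_r=\sup_{s\le r}\|H_s\|_*.
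$$

By (2.3), $u_r=u+H_r-\int_0^ru_s\,ds$. For $h\le\frac12$ this gives

$$
\sup_{s\le r}\|u_s-u\|_*\le2(\Delta_r+hD_n).\tag{4.7}
$$

Let $\mu=\rho_{t_n}$. Since $g_n$ is stationary, (3.2) gives

$$
j(\cdot\,;Y^i_s,S^i(\rho_s))=\mathcal A_{S^i(\mu)}\big(\mathbf 1_{Y^i_s>\cdot}-\bar g^i_n\big)+\mathcal B_{g^i_n}(\chi u)^i+\mathcal B_{Y^i_s}\big(\chi(u_s-u)\big)^i.
$$

Integrating in $s$, we obtain

$$
-\mathcal A_{S^i(\mu)}H^i_r=r\,\mathcal B_{g^i}(\chi u)^i+e^i_r,\tag{4.8}
$$

where

$$
e^i_r=r\,\mathcal B_{g_n^i-g^i}(\chi u)^i+\int_0^r\mathcal B_{Y^i_s}\big(\chi(u_s-u)\big)^i\,ds-E^i_n.
$$

By (3.3) and Lemma 3.2, for any signed measure $f$,

$$\|\mathcal B_fv\|_0\le C\|v\|\int(1+x^{3/2})|f|(dx).$$

Also, by the definition of $H_r$, we have $\int_0^r(1+(Y^i_s)^{3/2})\,ds\le C(h+\Delta_r)$. With (4.7), this yields

$$
\|e_r\|_0\le C\varepsilon_0hD_n+C(h+\Delta_r)(\Delta_r+hD_n)+\eta_n.
$$

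Apply Lemma 4.3 to (4.8). As long as $\Delta_r\le h$, the term $Ch\Delta_r$ can be absorbed, and we get

$$
\Delta_r\le\big(\theta+C(\varepsilon_0+h)\big)hD_n+C\eta_n,\qquad\|e_r\|_0\le C(\varepsilon_0+h)hD_n+C\eta_n.\tag{4.9}
$$

The bound on $\Delta_r$ is at most $C\varepsilon_0h<h$. Since $\Delta_r$ is continuous and starts at $0$, (4.9) holds throughout the window. In particular, $\sup_r\|u_r\|\le C(D_n+\eta_n)$.

**Step 2: the recursion.** Suppose that $t_{n+1}\le\sigma$. We have

$$u_h=(1-h)u+H_h-\int_0^h(u_s-u)\,ds.$$

By (4.7) and (4.9), the last term has norm at most $Ch^2D_n+C\eta_n$. Hence

$$
\|u_h\|_*\le\big(1-(1-\theta)h+C(\varepsilon_0+h)h\big)D_n+C\eta_n.
$$

In the isolated case we must also update the temperature. Integrate (4.8) in $z$ and use (3.3):

$$\int w(x,\mu)H_h(x)\,dx=h\,\ell(u)+\int e_h\,dz=\int e_h\,dz.$$

By (4.4) for $w$, and by (4.9), both $|\ell(H_h)|$ and $|\ell(u_h)|$ are at most $o(1)\,hD_n+C\eta_n$. Here $o(1)\to0$ as $\varepsilon_0,h\to0$. Furthermore,

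$$|T_{n+1}-T_n|\le C|\ell(u_h)|,\qquad D_{n+1}\le\|u_h\|_*+C|T_{n+1}-T_n|.$$

Put $\kappa=(1-\theta)/2$ and fix $\varepsilon_0,h$ small enough. In both cases,

$$
D_{n+1}\le(1-\kappa h)D_n+C\eta_n,\qquad\mathcal W(g_{n+1},g_n)\le C(D_n+\eta_n).\tag{4.10}
$$

**Step 3: iteration.** Step 1 also applies to the incomplete window $[t',t_{N+1}]$, with $2\eta_N$ in place of $\eta_N$. It gives $\mathcal W(\rho_t,g)\le C\varepsilon$ there.

As long as the hypotheses of Step 1 hold, (4.10) gives $\sum_{n>N}D_n\le C\varepsilon$, and therefore $\mathcal W(\rho_t,g)\le C\varepsilon$. If $\varepsilon_1$ is small, these hypotheses persist by induction, and $C\varepsilon\le\frac12$.

If $\sigma=\infty$, then $(g_n)$ converges, with $\mathcal W(g_n,g_\infty)\le C\sum_{n'\ge n}(D_{n'}+\eta_{n'})$. Solving the recursion (4.10) gives (4.6). $\square$

**Corollary 4.5.** Suppose that $t_0\ge1$ and $\mathcal W(\rho_{t_0},g)\le\varepsilon_1/2$. With probability at least $1-C(\Gamma_0/t_0)^{1/2}$, the measure $\rho_t$ converges in $\mathcal W$ to $g$ in the open case, and to some $M_T$ with $|T-1|\le\frac12$ in the isolated case.

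*Proof.* Take $K=1+\max_im_1(g^i)$. By Lemma 4.2 and Markov's inequality, $\sum_n\eta_n(\tau_K)\le\varepsilon_1/2$ with the stated probability. On this event, Proposition 4.4 keeps $m_1(\rho^i_t)\le K-\frac12$ up to $\tau_K$. By continuity $\tau_K=\infty$, and the proposition gives convergence. $\square$

## 5. Proof of Theorem 2.3 (convergence of $\rho_t$)

**Step 1: an upper bound.** Let $T$ be an integer larger than all reservoir temperatures. Let $\hat\rho$ be the occupation measure of the process with the same $Y_{t_0}$, initial measures $\rho^i_{t_0}\vee M_T$, and reservoirs $R^i(\mathbb R_+)M_T$. By Lemma 4.1, $\rho_t\preceq\hat\rho_t$ for all $t$.

Rescale this process by $T$. Its reservoirs become $R^i(\mathbb R_+)M_1$, so $(M_1)_{i\in I}$ is a reference state. As $T\to\infty$, its initial measures tend to $M_1$ in $\mathcal W$, its $\Gamma_0$ stays bounded, and its starting time $t_0\sqrt T$ tends to infinity.

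By Corollary 4.5, $\hat\rho_t$ converges to a Maxwellian with probability tending to one. Almost surely, therefore, $\rho_t$ is dominated by a family that converges in $\mathcal W$ to a Maxwellian.

In particular, almost surely $\tau_K=\infty$ for some integer $K$. By Lemma 4.2, for any fixed $h$,

$$
\sum_n\eta_n(\infty)<\infty\quad\text{almost surely.}\tag{5.1}
$$

**Step 2: upper and lower limits.** Let $g^{+,i}$ and $g^{-,i}$ be the probability measures whose tails are the right-continuous versions of $\limsup_t\bar\rho^i_t$ and $\liminf_t\bar\rho^i_t$. By Step 1, they are dominated by a Maxwellian. Dominated convergence gives

$$
\mathcal W(\rho_t\vee g^+,g^+)\to0,\qquad\mathcal W(\rho_t\wedge g^-,g^-)\to0.\tag{5.2}
$$

We claim that $g^+$ is a subsolution. Fix $i$ and put $S=S^i(g^+)$. By (5.1), for almost every $z$ the integral $\int^\infty j(z;Y^i_s,S^i(\rho_s))\,ds/s$ converges. Take such a $z$ at which $\bar g^{+,i}$ is continuous. Kronecker's lemma gives

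$$
t^{-\lambda}\int_{t_0}^t\lambda s^{\lambda-1}j(z;Y^i_s,S^i(\rho_s))\,ds\to0.
$$

By (3.1), the functions $j(z;x,\cdot)$, indexed by $x\ge0$, are equicontinuous on compact sets. They are bounded by $\sqrt y+\sqrt z$. Monotonicity in $y$ and (5.2) thus give, uniformly in $x$,

$$
j(z;x,S^i(\rho_s))\le j(z;x,S^i(\rho_s\vee g^+))=j(z;x,S)+o(1).
$$

Since $j(z;\cdot,S)$ is bounded, it follows that $\liminf_tj(z;\rho^i_t,S)\ge0$.

Choose $s_n\to\infty$ with $\bar\rho^i_{s_n}(z)\to\bar g^{+,i}(z)$. By (3.2),

$$
j(z;g^{+,i},S)=j(z;\rho^i_{s_n},S)+\int\partial_xj(z;x,S)\,(\bar g^{+,i}-\bar\rho^i_{s_n})(x)\,dx+o(1).
$$

The kernel is integrable in $x$. The negative part of $\bar g^{+,i}-\bar\rho^i_{s_n}$ is bounded and tends to zero almost everywhere. Therefore

$$
j(z;g^{+,i},S)\ge\limsup_n\int\partial_xj(z;x,S)\,(\bar g^{+,i}-\bar\rho^i_{s_n})_+(x)\,dx\ge0.\tag{5.3}
$$

This proves the claim. The symmetric argument shows that $g^-$ is a supersolution.

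**Step 3: the open case.** By Lemma 3.3, $g^+=g^-$, and this measure is stationary. It is dominated by a Maxwellian, and it is deterministic by uniqueness. This completes the proof of Theorem 2.2. By (5.2), $\mathcal W(\rho_t,\mu_*)\to0$.

**Step 4: the isolated case.** By Lemma 3.3 and Theorem 2.2.B, $g^+$ is either $\delta_0$ or a Maxwellian.

*(a) The particle does not freeze.* We show that $\mathbb P(g^+\ne\delta_0)\ge p$, with one constant $p>0$ for all $t_0>0$ and all initial data with $Y_{t_0}>0$.

By comparison, we may assume that $\rho_{t_0}=\delta_0$ and $Y_{t_0}\le t_0^{-2}$. After rescaling, $Y_{t_0}=1$ and $t_0\le1$. Let $t_*>1$. The jump rate is at most $2$ until the first jump, so there is no jump before $t_*$ with probability at least $e^{-2t_*}$. On this event, for any $T>0$,

$$
\rho_{t_*}\succeq\pi:=\big(t_*^{-\lambda}\delta_0+(1-t_*^{-\lambda})\delta_1\big)\wedge M_T.
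$$

Choose $T$ small and then $t_*$ large. After rescaling by $T$, the measure $\pi$ is within $\varepsilon_1/2$ of $M_1$, its sixth moment is at most $m_6(M_1)$, and the time $t_*\sqrt T$ is as large as we wish.

By Corollary 4.5, the process started at time $t_*$ from $(0,\pi)$ converges to a Maxwellian with probability at least $\frac12$. By comparison, we can take $p=e^{-2t_*}/2$.

Since $Y_t>0$ for all $t$, the Markov property gives $\mathbb P(g^+\ne\delta_0\mid\mathcal F_t)\ge p$ for all $t$. By Lévy's zero–one law, $g^+\ne\delta_0$ almost surely.

*(b) Convergence.* We now have $g^+=M_T$ for a random $T\in(0,\infty)$. The left side of (5.3) vanishes, and $\partial_xj(z;x,M_T)>0$ for $x<z$. So $\bar\rho_{s_n}\to\bar M_T$ in measure on $(0,z)$. With (5.2), this gives

$$
\liminf_{t\to\infty}\mathcal W(\rho_t,M_T)\le\int_z^\infty(1+x^{3/2})\bar M_T(x)\,dx.
$$

Letting $z\to\infty$ shows that the left side is zero.

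Rescale the path by $T$. This preserves the windows and changes the $\eta_n$ by bounded factors. By (5.1), the hypothesis of Proposition 4.4 holds with $\sigma=\infty$ at some large time $t'$. That proposition is pathwise, so the randomness of $T$ and $t'$ causes no difficulty. Hence $\rho_t$ converges in $\mathcal W$, necessarily to $g^+$. We set $T_\infty=T$.

*(c) The limit is random.* Fix $T>0$, $\varepsilon>0$ and $t_*>t_0+1$. With positive probability, $Y$ jumps exactly once before $t_*$, does so before $t_0+1$, and lands in $(0,\varepsilon T]$.

On this event, if $\varepsilon$ is small and $t_*$ is large, the measure $\rho_{t_*}\vee M_T$ rescaled by $T$ is within $\varepsilon_1/2$ of $M_1$. The corresponding $\Gamma_0$ is bounded. Comparison and Corollary 4.5 give $\mathbb P(T_\infty\le3T/2)>0$. Since $T$ is arbitrary and $T_\infty>0$, the variable $T_\infty$ is not constant. Part A is proved.

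**Step 5: rates.** Take $h$ and $\kappa$ from Proposition 4.4, with $g=\mu_*$ in the open case and $g=M_1$ in the isolated case. They do not depend on $\lambda$. By Part A and (5.1), the proposition applies from some random time, after rescaling by $T_\infty$ in the isolated case.

Since $e^{-\kappa hn}=(t_n/t_0)^{-\kappa\lambda}$, there is an almost surely finite random variable $\Xi$ such that, for all $n$,

$$
\sup_{t_n\le t\le t_{n+1}}\mathcal W(\rho_t,\rho_\infty)\le\Xi\Big(t_n^{-\kappa\lambda}+\sum_{n'\ge0}\Big(1\wedge\frac{t_{n'}}{t_n}\Big)^{\kappa\lambda}\eta_{n'}(\infty)\Big).\tag{5.4}
$$

The events $\{\tau_K=\infty\}$ increase to an almost sure event. On each of them, Lemma 4.2 gives $\mathbb E[\eta_n(\infty);\tau_K=\infty]\le C_Kt_n^{-1/2}$.

The sequence $(t_n)$ is geometric. So $\sum_nt_n^{\zeta'}\eta_n(\infty)<\infty$ almost surely for every $\zeta'<\frac12$. Taking $\zeta<\zeta'<\min(\kappa\lambda,\frac12)$ in (5.4) gives the almost sure rate.

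If $\kappa\lambda>\frac12$, the expectation of the bracket in (5.4) on $\{\tau_K=\infty\}$ is at most $C_Kt_n^{-1/2}$. This gives tightness. $\square$

## 6. Examples

### 6.1. A gas in contact with several reservoirs

Take one cell and $R=\sum_la_lM_{T_l}$, with arbitrary $a_l,T_l>0$. Up to normalization, the stationary equation for an isotropic velocity law $F$ is

$$
Q(F,F)+\sum_la_l\,Q(F,\mathsf M_{T_l})=0,
$$

where $Q$ is the hard-sphere collision operator and $\mathsf M_T$ is the centred Maxwellian on $\mathbb R^d$. This is the hard-sphere counterpart of the model of [CLM]. It has exactly one isotropic solution with a finite third moment. A single particle computes that solution, however weak the reservoirs are.

### 6.2. Heat conduction along a chain

In the models of [GG1, GG2], each sphere is confined to a billiard cell and collides rarely with its neighbours. The walls randomize its direction between collisions, so isotropy is part of the model. The energy exchange is (2.1), and (2.2) is the factorized approximation of the master equation.

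Take a chain of cells with one reservoir at each end. For every length and every pair of temperatures, there is a unique steady state. By Lemma 3.2, the current $\chi_{i,i+1}\Psi(\mu^i,\mu^{i+1})$ is locally Lipschitz for $\mathcal W$. So $\chi_{i,i+1}\Psi(\rho^i_t,\rho^{i+1}_t)$ converges to the stationary heat current at the rates of Theorem 2.3.

### 6.3. Simulation and cost

For a particle of energy $x$ in the background $S$, propose a partner $y$ with intensity $(\sqrt x+\sqrt y)S(dy)/\mathbb E\sqrt\alpha$. Draw $\alpha,\beta$ and accept the collision with probability $\sqrt{\alpha x\vee\beta y}/(\sqrt x+\sqrt y)$. Between collisions, the intensity is an explicit function of time. This simulates the process exactly.

By Theorem 2.3, almost surely there are $O(t)$ proposals up to time $t$. Each needs a binary search in a table of cumulated past weights. Suppose that the initial measures can be sampled at unit cost and that $\kappa\lambda>\frac12$. Then accuracy $\varepsilon$ in $\mathcal W$, at any fixed confidence level, costs $O(\varepsilon^{-2}\log(1/\varepsilon))$ operations.

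### 6.4. What is not proved

Isotropy is used in an essential way, through Lemma 3.1. We do not treat the scheme that keeps the directions of past velocities, and our uniqueness statement concerns isotropic states only. We also do not treat networks of several cells with no reservoir, and we do not identify the best value of $\kappa$.

## Appendix A. Proof of Lemma 3.2

Let $\psi(a,b)=\sqrt{a\vee b}\,(a-b)$. This function is antisymmetric and $C^1$ on $\mathbb R_+^2$. Its derivative $\partial_a\psi$ equals $\sqrt b$ for $a\le b$ and $(3a-b)/(2\sqrt a)$ for $a>b$. Hence

$$\sqrt{a\vee b}\le\partial_a\psi\le\tfrac32\sqrt{a\vee b}.$$

Since $\Psi(x,y)=\mathbb E\,\psi(\alpha x,\beta y)/\mathbb E\sqrt\alpha$, the assertions on $\Psi$ and $w$ follow.

With $x'=x-\alpha x+\beta y$, we have

$$
G_p(x,y)=-\frac1{\mathbb E\sqrt\alpha}\,\mathbb E\Big[\psi(\alpha x,\beta y)\sum_{k=0}^{p-1}x^kx'^{\,p-1-k}\Big].
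$$

So $G_p$ is $C^1$ and homogeneous of degree $q$. Let $\tilde\alpha$ have the law of $\alpha$ reweighted by $\sqrt\alpha/\mathbb E\sqrt\alpha$. Then

$$
a_p:=-G_p(1,0)=1-\mathbb E(1-\tilde\alpha)^p>0,\qquad b_p:=G_p(0,1)=\mathbb E\,\tilde\alpha^p.
$$

For $p\ge2$ we have $b_p<a_p$, because $\tilde\alpha^p+(1-\tilde\alpha)^p<1$. By homogeneity, $-\partial_xG_2(1,0)=\frac52a_2$ and $\partial_yG_2(0,1)=\frac52b_2$. Choose $\frac52b_2<b'<a'<\frac52a_2$.

Each remaining inequality is homogeneous, so it suffices to check it on the segment $x+y=1$. Near an endpoint where the term carrying the large constant vanishes, the inequality holds by continuity, since it is strict at that endpoint. Elsewhere that term is bounded below, and a large constant suffices. $\square$
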